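\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{hyp}[1]{\par\medskip\noindent\textbf{#1: }\itshape}{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\mathrm d}
\newcommand{\dr}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{H^{+}}
\newcommand{\Hm}{H^{\mathrm M}}
\newcommand{\hk}{\hat\kappa}
\newcommand{\ee}{\mathbf e}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cl}{\underline c}
\newcommand{\cu}{\overline c}

\begin{document}
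\title{Marked L\'evy processes with jumps of both signs:\\ sharp limit theorems for the ladder height process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_n)$ be real L\'evy processes which converge in law to a process $Z\not\equiv0$, and whose positive jumps carry marks in $\R^p$. The marked ladder height process of $Z_n$ follows the supremum of $Z_n$ and the sum of the marks of the jumps that raise it. Delaporte proved its convergence for spectrally positive processes of finite variation with a limit of infinite variation, under two sufficient conditions on marks in $\{0,1\}$.

We give a necessary and sufficient condition for convergence, with no restriction on the sign of the jumps or on the variation, and we identify the possible limits. Unless $Z$ is compound Poisson, the convergence is then automatically joint with that of $Z_n$ and of its local time at the supremum. We also show that Delaporte's limit ceases to be universal when negative jumps are allowed. If a jump of small size $u$ is marked with probability about $cu$, the rate of the marks left in the limit by the vanishing jumps ranges over exactly $[0,2c\dr]$ as the sequence $(Z_n)$ varies, where $\dr$ is the drift of the ladder height process of $Z$.
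\end{abstract}

\section{Introduction}

Let $(Z_n)_{n\ge1}$ be a sequence of real L\'evy processes, and attach to each positive jump of $Z_n$ a random mark whose law depends on the size of the jump. Keep the marks of the jumps that raise the supremum, add them up, and read the sum in the scale of the local time $L_n$ at the supremum. This gives a process $\Hm_n$. Together with the ladder height process $\Ha_n$, it forms the \emph{marked ladder height process} of $Z_n$. We assume that $Z_n$ converges in law to a L\'evy process $Z$, and ask when $(\Ha_n,\Hm_n)$ converges, and to what.

This process was introduced by C.~Delaporte \cite{D1}, who used it in \cite{D2} to describe the mutations on the lineages of a splitting tree. In her work $Z_n$ has finite variation, a negative drift and no negative jumps, and $Z$ has infinite variation. A jump of size $u$ receives the mark $1$ with probability $f_n(u)$, and the mark $0$ otherwise. Theorems 4.1 and 5.1 of \cite{D1} give the convergence of $(\Ha_n,\Hm_n)$, and then of $(Z_n,L_n,\Ha_n,\Hm_n)$, in two regimes. In the first (B.1), $f_n$ is a small constant. In the second (B.2), $f_n$ is close to a function $f$ such that $f(u)\sim cu$ at $0$. The limit counts the marked jumps of the supremum of $Z$, plus the points of an independent Poisson process. Under B.2 the latter has rate $cb^2$, where $b$ is the Gaussian coefficient of $Z$. These two kinds of marks match the marks on the nodes and on the skeleton of a L\'evy tree in Abraham, Delmas and Voisin \cite{ADV}.

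Without marks, jumps of both signs have been treated before. Chaumont and Doney \cite{CD} proved the joint convergence of the process, its local time and its ladder process when $0$ is regular for $(0,\infty)$; see also Ivanovs \cite[Appendix C]{I}, and Mijatovi\'c and Uribe Bravo \cite{MU} for regenerative processes. Marks raise a further difficulty. Jumps of size $u$ raise the supremum at a rate proportional to $V_n(u)$, where $V_n$ is the renewal function of the descending ladder heights. Without negative jumps, $V_n$ is explicit and essentially linear near $0$. In general it is not explicit, and its behaviour at the scale of the vanishing jumps is not determined by $Z$.

In Section \ref{s:cv} we give a necessary and sufficient condition for the convergence of $(\Ha_n,\Hm_n)$, for arbitrary real L\'evy processes with a limit $Z\not\equiv0$ and for marks in $\R^p$ (Theorem \ref{t:main}). Every limit is obtained by marking the jumps of $Z$ and adding an independent L\'evy process $Y$, run in the local time scale. Thus Gaussian and stable limits for frequent small marks are covered along with Poisson limits for rare marks. In Section \ref{s:joint} we show that this convergence is always joint with that of $Z_n$, its marked jumps and its local time, and that $Y$ is independent of $Z$ (Theorem \ref{t:joint}). Only compound Poisson limits are excluded there, and for each of them the statement fails.

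In Section \ref{s:range} we determine what remains of the regime B.2 when negative jumps are allowed (Theorem \ref{t:range}). Let $\dr$ be the drift of the ladder height process of $Z$. The possible rates of the additional Poisson marks form exactly the interval $[0,2c\dr]$. They form exactly the interval $[c\dr,2c\dr]$ if, as in \cite{D1}, the $Z_n$ have finite variation and a negative drift. In the spectrally positive case $\dr=b^2/2$, so that Delaporte's rate is the largest possible one. For $c>0$, it follows that B.2 forces convergence if and only if $Z$ does not creep upwards.

\section{Preliminaries}

\subsection{Topology}

We write $\D(E)$ for the Skorokhod space of paths in a Polish space $E$, and $\Rightarrow$ for convergence in law. Radon measures are given the vague topology. The letter $C$ denotes finite constants that do not depend on $n$.

A \emph{L\'evy exponent} is the characteristic exponent of a L\'evy process in $\R^p$. We use the following facts \cite[Sections 7 and 8]{S}. Let $\Phi_n$ be L\'evy exponents such that $e^{-\Phi_n}$ converges pointwise to a continuous function. Then $\Phi_n$ converges pointwise to a L\'evy exponent, and the L\'evy measures $\nu_n$ satisfy
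\begin{equation}\label{e:ID}
\sup_n\int(1\wedge|m|^2)\,\nu_n(\dd m)<\infty,\qquad \lim_{A\to\infty}\sup_n\nu_n(|m|>A)=0.
\end{equation}

Now let $E=\R_+^j\times\R^p$, and let $E^\partial=E\cup\{\partial\}$ be its one-point compactification. A \emph{killed L\'evy process} $G=(S,M)$ in $E$ is a L\'evy process sent to $\partial$ at an independent exponential time, whose parameter may be $0$. Its exponent $K$ is given by
\[\E\big(e^{-\lambda\cdot S(t)+iz\cdot M(t)};\,G(t)\ne\partial\big)=e^{-tK(\lambda,z)}.\]
Convergence of such processes is always understood in $\D(E^\partial)$. When there is no killing, this is the same as convergence in $\D(E)$.

\begin{lemma}\label{l:killed}
Let $G_n$, $G$ be killed L\'evy processes with exponents $K_n$, $K$.
\begin{enumerate}[\upshape(i)]
\item If $K_n\to K$ pointwise on $(0,\infty)^j\times\R^p$, then $G_n\Rightarrow G$.
\item Let $\pi$ be a projection on some of the coordinates, with $\pi\partial=\partial$. If $G_n\Rightarrow G$ and $\pi G_n\Rightarrow\pi G$, these two convergences hold jointly.
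\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $|s|=s_1+\dots+s_j$. By the continuity theorem, the finite measures $e^{-|s|}\P(G_n(t)\in(\dd s,\dd m))$ converge weakly to their analogue for $G$. For $g\in C_c(E)$, the functions $(s,m)\mapsto e^{|s|}g(a+(s,m))$, $a\in E$, are uniformly bounded and equicontinuous. Hence $\E g(a+G_n(t))\to\E g(a+G(t))$ uniformly in $a$. So the Feller semigroups converge strongly, which implies convergence in $\D(E^\partial)$ \cite[Th.~19.25]{K}.

(ii) Let $(G,G')$ be a joint limit along a subsequence. Since $\pi$ is continuous on $E$, we have $G'=\pi G$ until $G$ is killed. So $G'$ lives at least as long as $G$. The two lifetimes have the same law, hence are equal.
\end{proof}

\subsection{Local time and ladder processes}

The background for this subsection is in \cite[Ch.~IV and VI]{B} and \cite[Ch.~4]{Do}. Let $Z\not\equiv0$ be a real L\'evy process started at $0$, with $\E e^{i\xi Z(t)}=e^{-t\Psi(\xi)}$, Gaussian coefficient $b$ and L\'evy measure $\Lambda$. Let $\bar Z$ be its running supremum and $R=\bar Z-Z$. By a compound Poisson process we mean one without drift.

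In the \emph{regular case}, where $0$ is regular for $(0,\infty)$, let $L$ be a continuous local time of $R$ at $0$. In the \emph{irregular case}, $\bar Z$ is a step process with jump times $T_1<T_2<\cdots$. As in \cite{D1}, we then put $T_0=0$ and $L(s)=\sum_{i:\,T_i\le s}A_i$, where the $A_i$ are i.i.d.\ exponential variables of some parameter $\alpha$, independent of $Z$. In both cases set
\[\tau(t)=\inf\{s:L(s)>t\},\qquad \Ha(t)=\bar Z(\tau(t))=Z(\tau(t)),\qquad t<L(\infty).\]
Then $(\tau,\Ha)$ is a bivariate subordinator, killed at time $L(\infty)$. We denote by $k$ its killing rate and by $\dr$ the drift of $\Ha$. Its Laplace exponent $\kappa$, and the exponent $\hk$ of the descending ladder process, are given by Fristedt's formulae
\begin{equation}\label{e:fristedt}
\begin{aligned}
\kappa(q,\beta)&=\kappa(1,0)\exp\int_0^\infty\E\big(e^{-t}-e^{-qt-\beta Z(t)};\,Z(t)>0\big)\frac{\dd t}t,\\
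\hk(q,\beta)&=\kappa(1,0)^{-1}\exp\int_0^\infty\E\big(e^{-t}-e^{-qt+\beta Z(t)};\,Z(t)\le0\big)\frac{\dd t}t.
\end{aligned}
\end{equation}
The second line fixes the normalization of $\hk$. For a compound Poisson process, these are the Spitzer--Baxter identities for the strict ascending and weak descending ladder variables of the embedded random walk. If $\ee_q$ is an independent exponential time of parameter $q>0$, then
\begin{equation}\label{e:WH}
\E e^{-\beta\bar Z(\ee_q)}=\frac{\kappa(q,0)}{\kappa(q,\beta)},\qquad
\E e^{-\beta R(\ee_q)}=\frac{\hk(q,0)}{\hk(q,\beta)},\qquad \kappa(q,0)\hk(q,0)=q.
\end{equation}
Moreover $\Psi(\xi)=\kappa(0,-i\xi)\hk(0,i\xi)$. Dividing by $\xi^2$ and letting $\xi\to\infty$ gives $\dr\hat\dr=b^2/2$, where $\hat\dr=\lim_{\beta\to\infty}\hk(0,\beta)/\beta$.

\paragraph*{Renewal measures.}
For $q\ge0$, let $V^q$ be the measure on $\R_+$ with Laplace transform $1/\hk(q,\cdot)$. Then $V:=V^0$ is the potential measure of the descending ladder height process $\hat H$, and $V^q\uparrow V$ as $q\downarrow0$. By \eqref{e:WH},
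\begin{equation}\label{e:Vq}
V^q=q^{-1}\kappa(q,0)\,\P(R(\ee_q)\in\cdot\,),\qquad q>0.
\end{equation}
For $u>0$ we write $V^q(u)=V^q([0,u))$, which is positive. The Markov property of $\hat H$ gives $V([x,x+u))\le V(u)$. Hence the function $V$ is subadditive, and
\begin{equation}\label{e:sub}
\frac{V(u)}u\ge\frac{V(x)}{x+u},\qquad \frac12\,uV(u)\le\int_0^uV(r)\,\dd r\le uV(u),\qquad x,u>0.
\end{equation}

Let $U^r=\int_0^\infty e^{-rt}\P(Z(t)\in\cdot\,)\,\dd t$ be the resolvent measures of $Z$, and put $\Gamma^q=\int_0^qU^r\dd r$. These measures are diffuse unless $Z$ is compound Poisson \cite[Prop.~I.15]{B}. By \eqref{e:fristedt}, for $\beta>0$,
\begin{equation}\label{e:Gamma}
\log\frac{\kappa(q,\beta)}{\kappa(0,\beta)}=\int_{(0,\infty)}e^{-\beta x}\,\Gamma^q(\dd x),\qquad
\log\frac{\hk(q,\beta)}{\hk(0,\beta)}=\int_{(-\infty,0]}e^{\beta x}\,\Gamma^q(\dd x).
\end{equation}
The second identity says that $V=V^q*\sum_{j\ge0}\gamma^{*j}/j!$, where $\gamma$ is the image of $\Gamma^q|_{(-\infty,0]}$ under $x\mapsto-x$. Therefore $V(u)\le V^q(u)\exp\Gamma^q([-u,0])$, and
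\begin{equation}\label{e:key}
0\le V(u)-V^q(u)\le\Gamma^q([-u,0])\,V(u).
\end{equation}
This bound on the relative error will replace the explicit formulae of the spectrally positive case.

\begin{lemma}\label{l:zero}
Suppose that $Z$ is not compound Poisson. Then $V$ has no atom in $(0,\infty)$, and the closed range of $\tau$ is a.s.\ equal to $\cZ:=\{s\ge0:R(s)\wedge R(s-)=0\}$.
\end{lemma}

\begin{proof}
If $R(s)=x>0$ and $Z$ is continuous at $s$, then $Z(s)=\bar Z(a)-x$ for some rational $a<s$. By the Markov property at $a$, and since $U^1$ is diffuse, such times $s$ form a Lebesgue null set. By \eqref{e:Vq} we get $V^q(\{x\})=0$ for all $q>0$, and so $V(\{x\})=0$.

The closed range of $\tau$ is contained in the closed set $\cZ$, and it contains $0$ and the support of $\dd\bar Z$. Suppose that $\bar Z$ is constant near some $s\in\cZ\setminus\{0\}$. Then there are rationals $a,l>0$ such that $\sup_{[r,r+l]}Z=\bar Z(a)$ for a whole interval of values $r>a$. But $\sup_{[r,r+l]}Z-\bar Z(a)$ is the sum of $Z(r)-Z(a)$ and of an independent variable whose law does not depend on $r$. Since $U^1$ is diffuse, it a.s.\ vanishes only for a null set of $r$. So there is no such $s$.
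\end{proof}

\subsection{Marked jumps and the marked ladder height process}\label{s:def}

Let $\Pi(\dd u,\dd m)=\Lambda(\dd u)Q(u,\dd m)$ be a measure on $(0,\infty)\times\R^p$, where $Q$ is a probability kernel. Given $Z$, each time $s$ with $\Delta Z(s)>0$ receives an independent mark $m_s$ of law $Q(\Delta Z(s),\cdot)$. Thus
\[J=\sum_{s:\,\Delta Z(s)>0}\delta_{(s,\Delta Z(s),m_s)}\]
is a Poisson measure with intensity $\dd s\otimes\Pi$. We say that there is a \emph{record jump} at time $s$ if $\Delta\bar Z(s)>0$. The map $\tau$ is a bijection from the jump times of $\Ha$ in $(0,L(\infty))$ onto the times of record jumps, and $\Delta\Ha(t)=\Delta\bar Z(\tau(t))$ at these times. This is clear in the irregular case. In the regular case it holds because $\bar Z$ is constant on excursion intervals and, by the strong Markov property, $L$ increases immediately after each record jump.

With each jump time $t$ of $\Ha$ we associate
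\[(\zeta,x,u,m)=\big(\Delta\tau(t),\,R(\tau(t)-),\,\Delta Z(\tau(t)),\,m_{\tau(t)}\big),\qquad y=u-x=\Delta\Ha(t).\]
By the strong Markov property at the times $\tau(t)$, these quadruples form a Poisson point process killed at rate $k$ (see \cite{GP}). Let $N$ be its characteristic measure. In particular,
\begin{equation}\label{e:kN}
\kappa(0,\beta)=k+\dr\beta+N(1-e^{-\beta y}),\qquad N(1-e^{-q\zeta-\beta y})\le\kappa(q,\beta).
\end{equation}
The next lemma is a marked form of Vigon's \emph{\'equation amicale invers\'ee} \cite{V} and of its bivariate version \cite{DK}.

\begin{lemma}\label{l:N}
For $q\ge0$ and measurable $g\ge0$,
\[N\big(e^{-q\zeta}g(x,u,m)\big)=\int\Pi(\dd u,\dd m)\int_{[0,u)}V^q(\dd x)\,g(x,u,m).\]
\end{lemma}

\begin{proof}
Let $q>0$, and consider the expected sum of $e^{-qs}g(R(s-),\Delta Z(s),m_s)$ over the record jumps. By the compensation formula in the local time scale, it equals the left-hand side divided by $\kappa(q,0)$. By the compensation formula for $J$ and \eqref{e:Vq}, it equals the right-hand side divided by $\kappa(q,0)$. The case $q=0$ follows by monotone convergence.
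\end{proof}

Define the weight
\[w(u)=\int_{[0,u)}e^{x-u}\,V(\dd x),\qquad\text{so that}\qquad e^{-u}V(u)\le w(u)\le V(u)\wedge 2V(1).\]
The last bound comes from $V([x,x+1))\le V(1)$. By Lemma \ref{l:N}, $N(e^{-y}g(u,m))=\int gw\,\dd\Pi$. We call $\Pi$ \emph{admissible} if $N(1\wedge|m|^2)<\infty$, which is the condition for the marks of the record jumps to be the jumps of a L\'evy process. Since $N(1-e^{-y})<\infty$, it is equivalent to $\int(1\wedge|m|^2)\,w\,\dd\Pi<\infty$.

A \emph{marked L\'evy process} is a triple $(Z,\Pi,Y)$, where $\Pi$ is admissible and $Y$ is a L\'evy process in $\R^p$ with exponent $\Psi_Y$, independent of $(Z,J,L)$. Fix a bounded continuous function $h:\R^p\to\R^p$ equal to the identity near $0$. For $t<L(\infty)$, set
\begin{equation}\label{e:HM}
\Hm(t)=Y(t)+\lim_{\eps\to0}\Big(\sum_{r\le t:\ \Delta\Ha(r)>\eps}m_{\tau(r)}-t\,N\big(e^{-y}h(m);\,y>\eps\big)\Big).
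\end{equation}
The limit exists as in the L\'evy--It\^o decomposition. The \emph{marked ladder height process} is $(\Ha,\Hm)$. If $N(1\wedge|m|)<\infty$ and $Y(t)=tN(e^{-y}h(m))$, then $\Hm$ is just the sum of the marks of the record jumps. We then speak of a \emph{plain sum}; this is the process of \cite{D1}. The process $Y$ allows any centering, and will make the class of marked ladder height processes stable under limits.

Introduce the L\'evy exponent
\begin{equation}\label{e:Phi}
\Phi(z)=\Psi_Y(z)+\int\big(1-e^{iz\cdot m}+iz\cdot h(m)\big)\,w(u)\,\Pi(\dd u,\dd m).
\end{equation}
For a plain sum, $\Phi(z)=\int(1-e^{iz\cdot m})\,w\,\dd\Pi$. By the exponential formula, $G=(\tau,\Ha,\Hm)$ is a killed L\'evy process with exponent
\begin{equation}\label{e:K}
\begin{gathered}
K(q,\beta,z)=\kappa(q,\beta)+\Phi(z)+D(q,\beta,z),\\
D(q,\beta,z)=N\big((e^{-q\zeta-\beta y}-e^{-y})(1-e^{iz\cdot m})\big).
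\end{gathered}
\end{equation}

\section{Assumptions and notation}

From now on $(Z_n,\Pi_n,Y_n)_{n\ge1}$ is a sequence of marked L\'evy processes, and all the objects attached to the $n$-th one carry the index $n$. Any rescaling of time, space or marks is included in this notation.

\begin{hyp}{Assumption A}
$Z_n\Rightarrow Z$, where $Z\not\equiv0$ is a real L\'evy process, and the local times are normalized so that $\kappa_n(0,1)\to\kappa(0,1)$.
\end{hyp}

The second requirement is only a choice of multiplicative constants. If $Z$ is not compound Poisson, Proposition \ref{p:A} below shows that it is equivalent to $\kappa_n(1,0)\to\kappa(1,0)$. It is therefore met by the normalizations of \cite{CD} and of \cite[Lemma 4.8]{D1}. Our criterion is the following.

\begin{hyp}{Condition C}
\begin{enumerate}[\upshape(a)]
\item $\Pi_n$ converges vaguely on $(0,\infty)\times\R^p$ to a measure $\Pi$ with first marginal $\Lambda|_{(0,\infty)}$.
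\item The functions $\Phi_n$ of \eqref{e:Phi} converge pointwise to a continuous function $\Phi_\infty$.
\end{enumerate}
\end{hyp}

Part (b) is the convergence of a sequence of infinitely divisible laws on $\R^p$, and can be checked on their triplets \cite[Th.~8.7]{S}.

In the sequel, a threshold $\eps>0$ on the size $u$ of the jumps is always chosen outside the atoms of $\Lambda$. Under Assumption A we have $\Lambda_n((\eps,\infty))\to\Lambda((\eps,\infty))$. So C(a) implies that $\Pi_n\to\Pi$ weakly on $\{u>\eps\}$.

\begin{remark}
The killing rates $k_n$ need not converge to $k$. Let $B$ be a Brownian motion, $\mathcal P$ an independent Poisson process of rate $1$, and $Z_n(t)=B(t)-t+n\mathcal P(t/n)$. Then $k_n=0$ and $k>0$. The killing of the limit comes from large jumps of $\Ha_n$, which is why we work in $\D(E^\partial)$.
\end{remark}

\section{Convergence criterion for the marked ladder height process}\label{s:cv}

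\subsection{Statement of results}

\begin{theorem}\label{t:main}
Under Assumption A, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $(\Ha_n,\Hm_n)$ converges in law to a process $H$ such that $\P(H(t)\ne\partial)=e^{-kt}$ for all $t$.
\item Condition C holds.
\end{enumerate}
In this case $\Pi$ is admissible, and there is a L\'evy process $Y$, unique in law, such that the function \eqref{e:Phi} of $(Z,\Pi,Y)$ is $\Phi_\infty$. The limit $H$ is the marked ladder height process of $(Z,\Pi,Y)$.
\end{theorem}

The requirement on the lifetime in (i) only says that the marks do not escape to infinity before $\Ha$ is killed. It is automatic for marks in $\{0,1\}$.

\begin{corollary}\label{c:01}
Suppose that Assumption A holds and that $Z$ is not compound Poisson. Let a jump of $Z_n$ of size $u>0$ have mark $1$ with probability $f_n(u)$ and mark $0$ otherwise, where $f_n$ is Borel and $\int f_nV_n\,\dd\Lambda_n<\infty$. Let $\Hm_n$ be the plain sum. Then $(\Ha_n,\Hm_n)$ converges in law if and only if
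\[f_n(u)V_n(u)\Lambda_n(\dd u)\quad\text{converges vaguely on }[0,\infty).\]
The limiting measure is $\rho\delta_0+fV\Lambda$ for some $\rho\ge0$ and some Borel $f:(0,\infty)\to[0,1]$. The limiting process $\Hm$ is the number of marked record jumps of $Z$, for the marking probability $f$, plus an independent Poisson process of rate $\rho$. Moreover,
\begin{equation}\label{e:rho}
\rho=\lim_{n\to\infty}\int f_nw_n\,\dd\Lambda_n-\int fw\,\dd\Lambda.
\end{equation}
\end{corollary}

Here and below, integrals involving $f$ or $f_n$ are taken over $(0,\infty)$.

\begin{remark}
Both parts of \cite[Th.~4.1]{D1} follow. In the regime B.1, $Z_n$ is in the irregular case, $f_n\equiv\theta_n\to0$ and $\theta_n\alpha_n\to\theta$. Since $\int w_n\,\dd\Lambda_n=N_n(e^{-y})=\alpha_n-\kappa_n(0,1)$, Condition C holds with $f=0$ and $\rho=\theta$. This argument allows jumps of both signs. In the regime B.2, the absence of negative jumps and the normalization of \cite{D1} give $V_n(\dd x)=e^{-\eta_nx}\dd x$, with $(\eta_n)$ convergent. Since $u^2\Lambda_n(\dd u)\to b^2\delta_0+u^2\Lambda(\dd u)$ vaguely on $[0,\infty)$, we find $\rho=cb^2$.
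\end{remark}

The class of limits in Theorem \ref{t:main} cannot be reduced, even if one starts from plain sums.

\begin{proposition}\label{p:all}
Let $(Z,\Pi,Y)$ be a marked L\'evy process, with $Z$ not compound Poisson. It arises as the limit in Theorem \ref{t:main} of a sequence for which $\Pi_n(m\ne0)<\infty$ and $\Hm_n$ is the plain sum.
\end{proposition}

\subsection{Proofs}

\paragraph*{Consequences of Assumption A.}
The convergence of ladder exponents is known in many cases \cite{CD,D1,I}. We give a proof which also provides the uniform estimate needed for \eqref{e:key}.

\begin{proposition}\label{p:A}
Suppose that Assumption A holds.
\begin{enumerate}[\upshape(i)]
\item For $n$ large, $U_n^r(I)\le Cr^{-1/2}$ for all $r>0$ and all intervals $I$ of length $1$.
\item $\kappa_n(0,\beta)\to\kappa(0,\beta)$ for $\beta>0$, and $V_n\to V$ vaguely on $\R_+$.
\item Suppose that $Z$ is not compound Poisson, and let $q>0$. Then $\kappa_n(q,\beta)\to\kappa(q,\beta)$ for $\beta\ge0$, $V_n^q\to V^q$ vaguely, and
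\[\lim_{\eps\to0}\limsup_{n\to\infty}\Gamma_n^q([-\eps,0])=0.\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $S_n$ be the random walk obtained by observing $Z_n$ at the points of an independent Poisson process of rate $1$. Its step converges in law to $Z(\ee_1)$, which is not constant because $Z\not\equiv0$. So there are $a>0$ and $\theta<1$ such that $\sup_x\P(S_n(1)\in[x,x+a])\le\theta$ for $n$ large. The Kolmogorov--Rogozin inequality \cite{R} then gives
\[\sup_x\P(S_n(j)\in[x,x+a])\le C\big((1-\theta)j\big)^{-1/2}.\]
For $r\le1$ we have $U_n^r=\sum_{j\ge1}(1-r)^{j-1}\P(S_n(j)\in\cdot\,)$, and the bound follows. For $r>1$, the total mass of $U^r_n$ is $1/r$.

(ii) For $q,\beta>0$, \eqref{e:WH} gives
\[\frac{\kappa_n(q,\beta)}{\kappa_n(q,1)}=\frac{\E e^{-\bar Z_n(\ee_q)}}{\E e^{-\beta\bar Z_n(\ee_q)}},\qquad
\kappa_n(q,1)\hk_n(q,\beta)=\frac{q}{\E e^{-\bar Z_n(\ee_q)}\;\E e^{-\beta R_n(\ee_q)}}.\]
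Both quantities converge to their analogues for $Z$. By (i) and \eqref{e:Gamma}, the logarithms of the left-hand sides differ from their values at $q=0$ by $O(\sqrt q)$, uniformly in large $n$. The same holds for $Z$. So the convergence extends to $q=0$. As $\kappa_n(0,1)\to\kappa(0,1)$, we get $\kappa_n(0,\beta)\to\kappa(0,\beta)$ and $\hk_n(0,\beta)\to\hk(0,\beta)$. The latter implies $V_n\to V$.

(iii) For each $r>0$, $U_n^r\to U^r$ weakly. By (i) and dominated convergence, $e^{-\beta|x|}\Gamma_n^q(\dd x)$ converges weakly to $e^{-\beta|x|}\Gamma^q(\dd x)$ for $\beta>0$. The limit is diffuse, which gives the last assertion. By \eqref{e:Gamma} and (ii), it also gives $\kappa_n(q,\beta)\to\kappa(q,\beta)$ and $\hk_n(q,\beta)\to\hk(q,\beta)$ for $\beta>0$. Finally, $\kappa_n(q,0)=\kappa_n(q,1)\,\E e^{-\bar Z_n(\ee_q)}$.
\end{proof}

\paragraph*{Convergence of the exponents.}
The main step is the following result, which will be used again in Section \ref{s:joint}.

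\begin{proposition}\label{p:K}
Under Assumption A and Condition C, $\Pi$ is admissible and $\Phi_\infty$ is the function \eqref{e:Phi} of a marked L\'evy process $(Z,\Pi,Y)$. For $\beta>0$ and $z\in\R^p$, we have $K_n(0,\beta,z)\to K(0,\beta,z)$. If $Z$ is not compound Poisson, then $K_n(q,\beta,z)\to K(q,\beta,z)$ for $q>0$ as well.
\end{proposition}

We treat the large jumps and the small jumps in two lemmas.

\begin{lemma}\label{l:big}
Assume A and C(a). Let $g$ be continuous on $\R_+\times\R^p$, with $|g(y,m)|\le Ce^{-\beta y}$ for some $\beta>0$. Suppose either that $q=0$ and $g(0,\cdot)=0$, or that $q\ge0$ and $Z$ is not compound Poisson. Then
\[N_n\big(e^{-q\zeta}g(y,m);\,u>\eps\big)\to N\big(e^{-q\zeta}g(y,m);\,u>\eps\big).\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:N}, the left-hand side is $\int_{u>\eps}g_n\,\dd\Pi_n$, where
\[g_n(u,m)=\int_{[0,u)}g(u-x,m)\,V_n^q(\dd x).\]
Since $V_n^q([x,x+1))\le V_n(1)\le C$, the functions $g_n$ are uniformly bounded. Let $(u_n,m_n)\to(u,m)$ with $u>0$. The limiting integrand $x\mapsto g(u-x,m)\mathbf 1_{x<u}$ is continuous in the first case. In the second case it is continuous $V^q$-a.e., by Lemma \ref{l:zero}. As $V^q_n\to V^q$, we get $g_n(u_n,m_n)\to\int_{[0,u)}g(u-x,m)V^q(\dd x)$. The weak convergence of $\Pi_n$ on $\{u>\eps\}$ concludes the proof.
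\end{proof}

\begin{lemma}\label{l:small}
Assume A and C(b). Let $\beta>0$, $z\in\R^p$ and $q\geq0$, with $q=0$ if $Z$ is compound Poisson. Then
\[\lim_{\eps\to0}\limsup_{n\to\infty}N_n\big(|e^{-q\zeta-\beta y}-e^{-y}|\,|1-e^{iz\cdot m}|;\,u\le\eps\big)=0.\]
\end{lemma}

\begin{proof}
Put $\varphi=(1-e^{-q\zeta-\beta y})+(1-e^{-y})$, which bounds the first factor. Let $\delta>0$ and $\eps\le1$. By \eqref{e:kN}, the contribution of $\{|m|\le\delta\}$ is at most
\[\delta|z|\,N_n(\varphi)\le\delta|z|\big(\kappa_n(q,\beta)+\kappa_n(0,1)\big)\le C\delta.\]
On $\{u\le\eps\}$ we have $\varphi\le1-e^{-q\zeta}+(\beta+1)\eps$. By Lemma \ref{l:N} and \eqref{e:key}, the contribution of $\{|m|>\delta\}$ is at most
\[2\big(\Gamma_n^q([-\eps,0])+(\beta+1)\eps\big)\int_{u\le1,\,|m|>\delta}V_n(u)\,\Pi_n(\dd u,\dd m).\]
The last integral is bounded in $n$, by \eqref{e:ID} and because $V_n\le e\,w_n$ on $(0,1]$. Let $n\to\infty$, then $\eps\to0$, using Proposition \ref{p:A}(iii) if $q>0$. Finally let $\delta\to0$.
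\end{proof}

\begin{proof}[Proof of Proposition \ref{p:K}]
The function $\Phi_\infty$ is a L\'evy exponent; let $\nu$ be its L\'evy measure. Take a continuous $\chi:\R_+\to[0,1]$ vanishing near $0$. Then
\[\Phi_n(z)-N_n\big(\chi(y)e^{-y}(1-e^{iz\cdot m}+iz\cdot h(m))\big)\]
is a L\'evy exponent. Since $u\ge y$, Lemma \ref{l:big} shows that it converges to the same expression with $\Phi_\infty$ and $N$. This limit is continuous, so it is a L\'evy exponent too. By uniqueness of the L\'evy measure, $\nu\ge N(\chi(y)e^{-y};\,m\in\cdot\,)$ on $\R^p\setminus\{0\}$. Letting $\chi$ increase to $\mathbf 1_{(0,\infty)}$, we get $\nu\ge N(e^{-y};\,m\in\cdot\,)$ there. Hence $\Pi$ is admissible, and
\[\Psi_Y(z):=\Phi_\infty(z)-\int\big(1-e^{iz\cdot m}+iz\cdot h(m)\big)\,w\,\dd\Pi\]
is a L\'evy exponent. This defines $Y$.

In \eqref{e:K}, the term $\kappa_n$ converges by Proposition \ref{p:A}, and $\Phi_n\to\Phi$ by construction. Split $D_n$ according to whether $u>\eps$ or $u\le\eps$. The first part converges by Lemma \ref{l:big}. Indeed, for $q=0$ the integrand vanishes at $y=0$, and for $q>0$ we apply the lemma to each of the two terms. The second part is controlled by Lemma \ref{l:small}, and its analogue for $N$ tends to $0$ with $\eps$ by dominated convergence. Thus $D_n\to D$.
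\end{proof}

\paragraph*{Proofs of the results.}
For the necessity of Condition C, we need to recover $\Pi$ from the limit.

\begin{lemma}\label{l:unique}
Given the law of $Z$ and the normalization of $L$, the law of $(\Ha,\Hm)$ determines $\Pi$.
\end{lemma}

\begin{proof}
On $\{y>0\}$, the L\'evy measure of $(\Ha,\Hm)$ is the image of $N$ under $(y,m)$. Fix a Borel set $B\subset\R^p$ and put $F(a)=\Pi((a,\infty)\times B)$ for $a>0$. By Lemma \ref{l:N}, the law of $(\Ha,\Hm)$ determines the finite function
\[W(a):=N(y>a,\,m\in B)=\int V(\dd x)F(a+x)=\int_0^\infty\E F(a+\hat H(s))\,\dd s,\]
where functions vanish after the killing of $\hat H$. By the Markov property,
\[W(a)-\E W(a+\hat H(t))=\int_0^t\E F(a+\hat H(s))\,\dd s.\]
The function $F$ is nonincreasing and right-continuous. So the right-hand side, divided by $t$, tends to $F(a)$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
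The implication (ii)$\Rightarrow$(i) and the description of the limit follow from Proposition \ref{p:K} and Lemma \ref{l:killed}.

Assume (i), and let $t>0$ be a time at which $H$ is a.s.\ continuous. The laws $\mu_n$ of $(\Ha_n(t),\Hm_n(t))$, restricted to $\R_+\times\R^p$, converge vaguely to a measure $\mu$ of mass $e^{-kt}$. By Proposition \ref{p:A}(ii), their first marginals converge vaguely to the law of $\Ha(t)$ on $\R_+$. This law dominates the first marginal of $\mu$ and has the same mass, so the two coincide. Consequently
\[\int e^{-y}\,\dd\mu_n=e^{-t\kappa_n(0,1)}\to e^{-t\kappa(0,1)}=\int e^{-y}\,\dd\mu,\]
and $e^{-y}\mu_n\to e^{-y}\mu$ weakly. By \eqref{e:K}, $\int e^{-y+iz\cdot m}\dd\mu_n=e^{-t\kappa_n(0,1)-t\Phi_n(z)}$. So $e^{-t\Phi_n}$ converges to a continuous function, which gives C(b).

On an interval $[a,a']\subset(0,\infty)$ we have $w_n\ge e^{-a'}V_n(a)$, and $\liminf V_n(a)\ge V(a)>0$. By \eqref{e:ID}, the restrictions of the $\Pi_n$ to $[a,a']\times\R^p$ are therefore tight. So $(\Pi_n)$ is vaguely relatively compact, and each of its limit points $\Pi$ has first marginal $\Lambda|_{(0,\infty)}$. Along a corresponding subsequence Condition C holds, and $H$ is the marked ladder height process of some $(Z,\Pi,Y)$. By Lemma \ref{l:unique} there is only one limit point, which gives C(a).
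\end{proof}

\begin{proof}[Proof of Corollary \ref{c:01}]
Put $\lambda_n=\int f_nw_n\,\dd\Lambda_n$, so that $\Phi_n(z)=\lambda_n(1-e^{iz})$. Condition C says that $f_n\Lambda_n$ converges vaguely on $(0,\infty)$ and that $\lambda_n$ has a finite limit. The vague limit is dominated by $\Lambda$, hence of the form $f\Lambda$. Under Condition C, Theorem \ref{t:main} gives the announced limiting process, with $\rho$ as in \eqref{e:rho}.

Conversely, suppose that $(\Ha_n,\Hm_n)$ converges in law. The limit is right-continuous and starts at the origin, and
\[\E e^{-\Ha_n(t)-\Hm_n(t)}=\exp\big(-t\kappa_n(0,1)-t(1-e^{-1})\lambda_n\big).\]
So $(\lambda_n)$ is bounded, and Condition C holds along a subsequence. The limit is thus killed at rate $k$, and Theorem \ref{t:main} gives Condition C for the whole sequence.

It remains to rephrase Condition C. By Lemma \ref{l:zero}, $V$ and $w$ are continuous and positive on $(0,\infty)$. The functions $V_n(u)$ and $e^uw_n(u)$ are monotone, so $V_n\to V$ and $w_n\to w$ locally uniformly there. The $w_n$ are uniformly bounded, so the measures $f_nw_n\Lambda_n$ lose no mass at infinity. Hence Condition C is equivalent to their vague convergence on $[0,\infty)$, and the limit is then $\rho\delta_0+fw\Lambda$. Finally $1\le V_n(u)/w_n(u)\le e^u$. So these ratios, extended by $1$ at $0$, converge locally uniformly on $[0,\infty)$ to a positive continuous function, and we may replace $w_n$ by $V_n$.
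\end{proof}

\begin{proof}[Proof of Proposition \ref{p:all}]
Let $\Pi^\eps$ be obtained from $\Pi$ by giving the mark $0$ to the jumps of size at most $\eps$. As $\eps\to0$, the processes $(Z,\Pi^\eps,Y)$ satisfy Condition C with limit $(Z,\Pi,Y)$. By a diagonal argument, we may thus assume that $\Pi=\Pi^\eps$. Then $\Hm$ is the plain sum plus an independent L\'evy process $Y^0$.

Choose $\delta_n\downarrow0$ outside the atoms of $\Lambda$. Let $Z_n$ be $Z$ plus independent jumps $+\delta_n$ and $-\delta_n$, each occurring at rate $\delta_n^{-3/2}$. Then $Z_n\Rightarrow Z$, and $a_n:=\delta_n^{-3/2}w_n(\delta_n)\to\infty$ by \eqref{e:sub} with $x=1$. Give the jumps $+\delta_n$ marks distributed as $Y^0(1/a_n)$, and keep the other marks. For the plain sum,
\[\Phi_n(z)=a_n\big(1-e^{-\Psi_{Y^0}(z)/a_n}\big)+\int_{u>\eps}(1-e^{iz\cdot m})\,w_n\,\dd\Pi\longrightarrow\Phi(z).\]
Condition C(a) is clear.
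\end{proof}

\section{Joint convergence with $Z_n$, its marked jumps and its local time at the supremum}\label{s:joint}

Recall that $G_n=(\tau_n,\Ha_n,\Hm_n)$. We regard $J_n$ as a Radon measure on $\R_+\times(0,\infty)\times\R^p$, and use the product topology for tuples.

\begin{theorem}\label{t:joint}
Suppose that Assumption A and the equivalent conditions of Theorem \ref{t:main} hold, and that $Z$ is not compound Poisson. Let $(Z,\Pi,Y)$ be the limiting marked L\'evy process. Then
\[\big(Z_n,\,J_n,\,G_n,\,(\Ha_n,\Hm_n)\big)\Rightarrow\big(Z,\,J,\,G,\,(\Ha,\Hm)\big).\]
Jointly with this, $L_n\Rightarrow L$ in $\D(\R)$ if $Z$ is in the regular case. If $Z$ is in the irregular case, the same holds for the finite-dimensional marginals of $L_n$ at positive times.
\end{theorem}

With Corollary \ref{c:01}, this extends \cite[Th.~5.1]{D1}. Note that $Y$ is independent of $(Z,J,L)$ in the limit, even when the marks of $Z_n$ are deterministic functions of its jumps.

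\begin{remark}
The theorem fails for every compound Poisson process $Z\not\equiv0$, even without marks. Take $Z_n(t)=Z(t)+(-1)^nt/n$. By \eqref{e:Gamma} and Proposition \ref{p:A}(i), the limits of $\log\kappa_n(1,1)$ along even and odd $n$ differ by $\Gamma^1(\{0\})>0$. So $(\tau_n,\Ha_n)$ does not converge.
\end{remark}

The proof first identifies the ladder times in a subsequential limit, in the spirit of \cite{MU}. The independence of $Y$ is then obtained by passing to the limit in the regenerative property.

\begin{proof}[Proof of Theorem \ref{t:joint}]
Let $g$ be a vector of continuous functions with compact support in $(0,\infty)\times\R^p$. The process formed by $Z_n$ and the sums of $g$ over its marked jumps is a L\'evy process with exponent
\[(\xi,\theta)\mapsto\Psi_n(\xi)+\int e^{i\xi u}(1-e^{i\theta\cdot g})\,\dd\Pi_n.\]
These exponents converge, so $(Z_n,J_n)\Rightarrow(Z,J)$. By Proposition \ref{p:K} and Lemma \ref{l:killed}, $G_n\Rightarrow G$. Hence $(Z_n,J_n,G_n)$ is tight.

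Let $(Z,J,G')$ be a limit along a subsequence. By Skorokhod's representation, we may assume that the convergence is almost sure. Write $G'=(\tau',H',M')$ and let $\ell$ be its lifetime. We know that $G'$ has the law of $G$, and we must show that $(Z,J,G')$ has the law of $(Z,J,G)$. We use two properties of the convergence $x_n\to x$ in a Skorokhod space \cite[Prop.~VI.2.1]{JS}. If $s_n\to s$, the limit points of $x_n(s_n)$ lie in $\{x(s-),x(s)\}$. For each $s$, there are $s_n\to s$ such that $x_n(s_n-)\to x(s-)$ and $x_n(s_n)\to x(s)$.

\medskip\noindent\textbf{Claim 1:} \emph{Almost surely, the closed range of $\tau'$ is $\cZ$ and $H'=\bar Z\circ\tau'$ on $[0,\ell)$. Moreover, $\Delta M'(t)=m_{\tau'(t)}$ whenever $t<\ell$ and $\Delta H'(t)>0$.}
\medskip

Let $t<\ell$ be a continuity point of $G'$. We have $R_n\to R$ and $\bar Z_n\to\bar Z$ in $\D(\R)$, while $R_n(\tau_n(t))=0$ and $\bar Z_n(\tau_n(t))=\Ha_n(t)$. Therefore
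\begin{equation}\label{e:sand}
\tau'(t)\in\cZ,\qquad \bar Z(\tau'(t)-)\le H'(t)\le\bar Z(\tau'(t)).
\end{equation}
So the closed range $\cZ'$ of $\tau'$ is contained in $\cZ$. By Lemma \ref{l:zero}, these two random sets have the same law. Hence they a.s.\ meet the same open intervals with rational endpoints, and $\cZ'=\cZ$.

In the regular case $\tau'$ is strictly increasing, and taking right limits in \eqref{e:sand} gives $H'=\bar Z\circ\tau'$. In the irregular case, $\tau'$ and $H'$ are step processes with the same jump times, and the successive values of $\tau'$ are the finite $T_i$. The corresponding value of $H'$ is at most $\bar Z(T_i)$ and has the same law, so the two are equal.

Finally let $\Delta H'(t)>0$, and choose $t_n\to t$ with $G_n(t_n-)\to G'(t-)$ and $G_n(t_n)\to G'(t)$. For $n$ large, $J_n$ has an atom $(\tau_n(t_n),u_n,\Delta\Hm_n(t_n))$. Here $u_n\ge\Delta\Ha_n(t_n)$ is bounded away from $0$, and $u_n$ is bounded because $Z_n$ converges. So $J$ has an atom at time $\tau'(t)$ with mark $\Delta M'(t)$. This proves the claim.

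\medskip
It follows that $(\tau',H')$ is a ladder process $(\tau,\Ha)$ of $Z$ composed with an increasing homeomorphism. This is clear in the irregular case, and in the regular case the homeomorphism is $L\circ\tau'$. In particular $R(\tau'(t))=0$ for all $t<\ell$.

For $t<\ell$, the \emph{past} at $t$ consists of $Z$ stopped at $\tau'(t)$, of $J$ restricted to the times in $[0,\tau'(t)]$, and of $G'$ stopped at $t$. The \emph{future} at $t$ consists of $Z(\tau'(t)+\cdot)-Z(\tau'(t))$, of the other atoms of $J$ with their times decreased by $\tau'(t)$, and of $G'(t+\cdot)-G'(t)$.

\medskip\noindent\textbf{Claim 2:} \emph{Fix $t>0$. Conditional on $t<\ell$, the future at $t$ is independent of the past and has the law of $(Z,J,G')$.}
\medskip

The analogous statement holds for $(Z_n,J_n,G_n)$, by the strong Markov property and, in the irregular case, the lack of memory of the $A_i$. Thus for $\chi\in C_c(\R_+^2\times\R^p)$ and bounded continuous $F_1$, $F_2$,
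\[\E\big(\chi(G_n(t))F_1(\text{past}_n)F_2(\text{future}_n)\big)=\E\big(\chi(G_n(t))F_1(\text{past}_n)\big)\,\E F_2(Z_n,J_n,G_n).\]
Almost surely $G'$ is continuous at $t$, and $\chi(G_n(t))\to0$ on $\{t>\ell\}$. So it suffices to show that the past and the future converge a.s.\ on $\{t<\ell\}$.

This is clear for the components built from $G_n$. Put $s_n=\tau_n(t)$ and $s=\tau'(t)$. Then $s_n\to s$, and by Claim 1,
\[Z_n(s_n)=\Ha_n(t)\to H'(t)=Z(s).\]
So if $Z$ jumps at $s$, the jump of $Z_n$ that approximates this one occurs no later than $s_n$ for $n$ large. The paths $Z_n$ stopped at $s_n$ and shifted at $s_n$ therefore converge. For the same reason, an atom of $J$ at time $s$ is a limit of atoms of $J_n$ that belong to the past, so both parts of $J_n$ converge. This proves the claim.

\medskip
Let $\mathcal D$ be the set of times of record jumps of $Z$, together with the right endpoints of the bounded components of $\R_+\setminus\cZ$. For $s\in\mathcal D$, put $g_s=\sup(\cZ\cap[0,s))$. The \emph{marked excursion} $\epsilon_s$ consists of:
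\begin{itemize}
\item the length $\zeta=s-g_s$ and the gain $y=\Delta\bar Z(s)$;
\item the path $(R(g_s+r))_{0\le r<\zeta}$;
\item the atoms of $J$ with times in $(g_s,s)\cup\{s\}$, these times being decreased by $g_s$.
\end{itemize}
The family $(\epsilon_s)_{s\in\mathcal D}$ is a function of $(Z,J)$. By Claim 1, $\tau'$ maps the jump times $r<\ell$ of $(\tau',H')$ bijectively onto $\mathcal D$. For such $r$ we set $e'_r=\epsilon_{\tau'(r)}$; the jump of $(\tau',H')$ at $r$ is the pair $(\zeta,y)$ of $e'_r$.

Next, define $Y'$ by subtracting from $M'$ the sum of its jumps at the jump times of $H'$, compensated as in \eqref{e:HM}. Since $G'$ has the law of $G$, the process $(\tau',H',Y')$ has the law of $(\tau,\Ha,Y)$ killed at $L(\infty)$. In particular, $Y'$ never jumps at a time of the point process $e'$.

\medskip\noindent\textbf{Claim 3:} \emph{Conditional on $t<\ell$, the restriction of $e'$ to $[0,t]$ is a Poisson point process independent of the restriction of $Y'$ to $[0,t]$. Its characteristic measure $\mathbf n$ satisfies, for $F\ge0$,}
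\begin{equation}\label{e:n}
\mathbf n(e^{-\zeta}F)=\kappa(1,0)\,\E\sum_{s\in\mathcal D}e^{-s}F(\epsilon_s).
\end{equation}

Take finitely many disjoint measurable sets of marked excursions on which $\zeta+y$ is bounded away from $0$. Consider the process formed by $Y'$ and the numbers of points of $e'$ in these sets. Its values up to a time $r$ are a function of the past at $r$. Since $R(\tau'(r))=0$, its later increments are obtained by applying the same construction to the future at $r$. By Claim 2, it is a L\'evy process killed at rate $k$. Its counting coordinates have unit jumps, and no two of them jump together, nor with $Y'$. By the L\'evy--It\^o decomposition, before killing they are independent Poisson processes, independent of $Y'$. This proves the first assertion. The compensation formula then gives
\[\E\sum_{s\in\mathcal D}e^{-s}F(\epsilon_s)=\E\sum_{r<\ell}e^{-\tau'(r)}F(e'_r)=\int_0^\infty e^{-r\kappa(1,0)}\dd r\;\mathbf n(e^{-\zeta}F),\]
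which is \eqref{e:n}.

\medskip
We now identify the limit. The past at $t$ is a fixed measurable function of the restriction of $(e',Y')$ to $[0,t]$. Indeed, $\tau'$ and $H'$ are the sums of their jumps and of their known drifts, and $M'$ is recovered from Claim 1 and \eqref{e:HM}. We have $Z(\tau'(r))=H'(r)$, and $Z=H'(r-)-R$ on $[\tau'(r-),\tau'(r))$. Finally, a positive jump of $Z$ at a time $s\le\tau'(t)$ is either a record jump or satisfies $R(s-)>0$, so it belongs to one of the marked excursions.

By Claim 3, the law of the past on $\{t<\ell\}$ is therefore determined by the laws of $(Z,J)$ and of $G$. By Claim 2, $(Z,J)$ continues after $\tau'(t)$ as an independent copy of itself. So the law of $(Z,J,G'(\cdot\wedge t))$ on $\{t<\ell\}$ is determined for each $t$, and hence so is the law of $(Z,J,G')$. The triple $(Z,J,G)$ also satisfies the three claims, so it has this same law. We have proved that $(Z_n,J_n,G_n)\Rightarrow(Z,J,G)$.

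We have $(\Ha_n,\Hm_n)\Rightarrow(\Ha,\Hm)$ by Theorem \ref{t:main}, and $\tau_n\Rightarrow\tau$ in $\D([0,\infty])$ by Proposition \ref{p:A}(iii). By Lemma \ref{l:killed}(ii), these convergences are joint with the previous one. Lastly, $L_n(s)=\inf\{t:\tau_n(t)>s\}$. So the convergence of $\tau_n$ implies that $L_n(s)\to L(s)$ at each continuity point $s>0$ of $L$, and a fixed $s>0$ is a.s.\ such a point. In the regular case $L$ is continuous and $L(0)=0$, so the convergence is locally uniform by monotonicity.
\end{proof}

\section{The range of the limiting rate of marks}\label{s:range}

\subsection{Statement of result}

We return to the marks in $\{0,1\}$ of Corollary \ref{c:01}. Fix a L\'evy process $Z\not\equiv0$ which is not compound Poisson, and a continuous function $f:(0,\infty)\to[0,1]$ with $\int fV\,\dd\Lambda<\infty$. Put
\[\cl=\liminf_{u\to0}\frac{f(u)}u,\qquad \cu=\limsup_{u\to0}\frac{f(u)}u.\]
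The integrability condition is automatic when $\cu<\infty$, by \eqref{e:bdd} below.

\begin{hyp}{Assumption B}
$\sup_{u>0}|f_n(u)-f(u)|/(1\wedge u)\to0$ as $n\to\infty$.
\end{hyp}

The regime B.2 of \cite{D1} is the case $\cl=\cu<\infty$. We say that $\rho$ is \emph{attained} if there is a sequence $(Z_n,f_n)$ satisfying A and B for which $(\Ha_n,\Hm_n)$ converges to the process of Corollary \ref{c:01} with parameters $f$ and $\rho$.

\begin{theorem}\label{t:range}
\begin{enumerate}[\upshape(i)]
\item Suppose that $\cu<\infty$. Under A and B the sequence $(\Ha_n,\Hm_n)$ is tight. The set of attained rates is exactly
\[[\,0,\ 2\cu\,\dr\,].\]
If the $Z_n$ are required to have finite variation and a negative drift, it is exactly
\[[\,\cl\,\dr,\ 2\cu\,\dr\,].\]
\item Suppose that $\cu=\infty$. Then every $\rho\in[0,\infty)$ is attained, and there is a sequence satisfying A and B for which $(\Ha_n,\Hm_n)$ is not tight.
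\end{enumerate}
Consequently, A and B imply the convergence of $(\Ha_n,\Hm_n)$ if and only if either $\cu=0$, or $\cu<\infty$ and $\dr=0$.
\end{theorem}

The condition $\dr=0$ means that $Z$ does not creep upwards. It can be read off the L\'evy triplet of $Z$ by Vigon's test \cite{V}.

\begin{example}
Let $a\in(0,1)$, and let $Z_n$ be compound Poisson with exponential jumps of both signs. The positive ones have mean $a/n$ and rate $n^2/(2a)$. The negative ones have mean size $(1-a)/n$ and rate $n^2/(2-2a)$. Then $Z$ is a standard Brownian motion, and we normalize $L$ so that $\dr=1/2$ and $V(u)=u$. The descending ladder steps of $Z_n$ are exponential, so $V_n(u)=v_n(u+(1-a)/n)$ with $v_n\to1$. If $f(u)\sim cu$, Corollary \ref{c:01} gives $\rho=c(1+a)/2$. This depends on $a$, although $Z$ does not.
\end{example}

\subsection{Proof}

For a L\'evy process $X$, put $\lambda(X)=\int fw\,\dd\Lambda$, computed with the weight and the L\'evy measure of $X$. All the processes constructed below are normalized to have the same value of $\kappa(0,1)$ as $Z$.

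By Lemma \ref{l:N}, $N(y;\,u\le\eps)=\int_{(0,\eps]}\Lambda(\dd u)\int_0^uV(r)\,\dd r$. So \eqref{e:sub} gives
\begin{equation}\label{e:two}
N(y;\,u\le\eps)\le\int_{(0,\eps]}uV(u)\,\Lambda(\dd u)\le2N(y;\,u\le\eps).
\end{equation}
With \eqref{e:kN}, this yields
\begin{equation}\label{e:bdd}
\int_{(0,\infty)}(1\wedge u)\,w\,\dd\Lambda\le4\kappa(0,1)+2V(1)\Lambda((1,\infty)).
\end{equation}
For the processes $Z_n$, this bound is uniform in $n$. Hence under A and B we have $\int f_nw_n\,\dd\Lambda_n-\lambda(Z_n)\to0$, and C(a) holds. By Corollary \ref{c:01} and its proof, convergence with rate $\rho$ is thus equivalent to
\[\lambda(Z_n)\to\lambda(Z)+\rho,\]
and tightness is equivalent to the boundedness of $(\lambda(Z_n))$. In particular we may take $f_n=f$, and the tightness in (i) follows from \eqref{e:bdd}. Moreover, by Lemma \ref{l:big},
\begin{equation}\label{e:loc}
\lambda(Z_n)-\lambda(Z)=\int_{(0,\eps]}fw_n\,\dd\Lambda_n-\int_{(0,\eps]}fw\,\dd\Lambda+o(1).
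\end{equation}

\paragraph*{Bounds on the rate.}

\begin{lemma}\label{l:bounds}
Under Assumption A,
\begin{equation}\label{e:drift}
\lim_{\eps\to0}\limsup_{n\to\infty}\big|\dr_n+N_n(y;\,u\le\eps)-\dr\big|=0.
\end{equation}
If moreover $\cu<\infty$, $\dr_n\to\dr'$ and $\lambda(Z_n)\to\lambda(Z)+\rho$, then
\[\cl\,(\dr-\dr')\le\rho\le2\cu\,(\dr-\dr').\]
\end{lemma}

\begin{proof}
The smooth concave functions $\kappa_n(0,\cdot)$ converge, hence so do their derivatives at $1$. This reads $\dr_n+N_n(ye^{-y})\to\dr+N(ye^{-y})$. By Lemma \ref{l:big} we may subtract the contributions of $\{u>\eps\}$. On $\{u\le\eps\}$ we have $e^{-\eps}\le e^{-y}\le1$, and $N(y;\,u\le\eps)\to0$ as $\eps\to0$. This gives \eqref{e:drift}. The bounds on $\rho$ follow from \eqref{e:loc}, \eqref{e:two} and \eqref{e:drift}, since $e^{-\eps}V_n\le w_n\le V_n$ on $(0,\eps]$.
\end{proof}

If $Z_n$ has finite variation and a negative drift, it is in the irregular case and $\dr_n=0$. So Lemma \ref{l:bounds}, applied along subsequences, shows that the attained rates lie in the two intervals of (i).

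\paragraph*{Approximation by simple processes.}
Call a L\'evy process \emph{simple} if its L\'evy measure vanishes near $0$. Since $V([x,x+u))\le V(u)$, we have $e^{-1}V(u)\le1/\hk(0,1/u)\le2V(u)$. By \eqref{e:Gamma} and Proposition \ref{p:A}(i), along any sequence satisfying A, and for $Z$ itself,
\begin{equation}\label{e:Vk}
C^{-1}\le V_n(u)\,\hk_n(1,1/u)\le C,\qquad 0<u\le1.
\end{equation}

\begin{lemma}\label{l:simple}
Suppose that $\dr>0$ and $\cu<\infty$. There are simple processes $Z_n\Rightarrow Z$, each with a nonzero Gaussian part, such that $\dr_n\to\dr$ and $\lambda(Z_n)\to\lambda(Z)$.
\end{lemma}

\begin{proof}
Put $\sigma_n^2=1/n+\int_{|u|\le1/n}u^2\Lambda(\dd u)$, and define $Z_n$ by
\[\Psi_n(\xi)=\Psi(\xi)-\int_{|u|\le1/n}(1-e^{i\xi u}+i\xi u)\,\Lambda(\dd u)+\tfrac12\sigma_n^2\xi^2.\]
Then $|\Psi(\xi)-\Psi_n(\xi)|\le\sigma_n^2\xi^2\le2\operatorname{Re}\Psi_n(\xi)$. So $Z_n\Rightarrow Z$ and $|1+\Psi|\le3|1+\Psi_n|$. Write $e^{-\beta|x|}$ as the characteristic function of a Cauchy law. By \eqref{e:fristedt} and Frullani's integral,
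\[\log\big(\kappa(1,\beta)\hk(1,\beta)\big)=\int_0^\infty\frac{e^{-t}}t\big(1-\E e^{-\beta|Z(t)|}\big)\,\dd t=\frac1\pi\int_\R\frac{\log|1+\Psi(\beta\xi)|}{1+\xi^2}\,\dd\xi,\]
and likewise for $Z_n$. Hence $\kappa(1,\beta)\hk(1,\beta)\le3\kappa_n(1,\beta)\hk_n(1,\beta)$.

For $\beta\ge1$ we have $\kappa(1,\beta)\ge\dr\beta$ and, by concavity, $\kappa_n(1,\beta)\le\beta\kappa_n(1,1)\le C\beta$. Since $\dr>0$, we get $\hk(1,\beta)\le C\hk_n(1,\beta)$. By \eqref{e:Vk}, $V_n\le CV$ on $(0,1]$. As $\Lambda_n\le\Lambda$,
\[\sup_n\int_{(0,\eps]}uV_n(u)\,\Lambda_n(\dd u)\le C\int_{(0,\eps]}uV(u)\,\Lambda(\dd u)\xrightarrow[\eps\to0]{}0.\]
The conclusion follows from \eqref{e:two}, \eqref{e:drift} and \eqref{e:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:range}]
(i) It remains to show that every point of the two intervals is attained. Let $\mathcal S^-$ be the class of simple processes with no Gaussian part and a negative drift. Let $\mathcal S$ be the union of $\mathcal S^-$ and of the simple processes with a nonzero Gaussian part. Both classes are stable under convex combinations of exponents, and neither contains a compound Poisson process. Denote by $\mathcal R(Z)$ and $\mathcal R^-(Z)$ the sets of limits of $\lambda(Z_n)-\lambda(Z)$ along sequences $Z_n\Rightarrow Z$ in $\mathcal S$ and in $\mathcal S^-$ respectively.

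Every L\'evy process is a limit of simple compound Poisson processes, hence of processes in $\mathcal S^-$. If $\dr=0$, such a sequence gives $\rho=0$ and there is nothing more to prove. So assume that $\dr>0$.

\medskip\noindent\textbf{Claim 1:} \emph{$\mathcal R(Z)$ and $\mathcal R^-(Z)$ are intervals.}
\medskip

Take sequences $(Z_{n,0})$ and $(Z_{n,1})$ in the same class, with rates $\rho_0<\rho_1$, and let $\rho\in(\rho_0,\rho_1)$. For $s\in[0,1]$, let $Z_{n,s}$ have exponent $(1-s)\Psi_{n,0}+s\Psi_{n,1}$. For fixed $n$, the L\'evy measures of these processes vanish on a common neighbourhood of $0$. So $s\mapsto\lambda(Z_{n,s})$ is continuous, by \eqref{e:loc}. For $n$ large there is thus $s_n$ with $\lambda(Z_{n,s_n})=\lambda(Z)+\rho$, and $Z_{n,s_n}\Rightarrow Z$. This proves the claim.

\medskip
As $\mathcal R^-(Z)\subset\mathcal R(Z)$, it suffices to prove that $0\in\mathcal R(Z)$, and that $\cl\,\dr$ and $2\cu\,\dr$ belong to $\mathcal R^-(Z)$. A diagonal argument gives the following property, and its analogue for $\mathcal R$:
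\begin{equation}\label{e:diag}
\text{if }Z_j\Rightarrow Z,\ \ \lambda(Z_j)\to\lambda(Z),\ \ \rho_j\in\mathcal R^-(Z_j)\text{ and }\rho_j\to\rho,\text{ then }\rho\in\mathcal R^-(Z).
\end{equation}
By Lemma \ref{l:simple}, we may therefore assume that $Z$ is simple and $b>0$. The constant sequence then shows that $0\in\mathcal R(Z)$. Write $Z=X+bB$, where $B$ is a Brownian motion and $X$ is a compound Poisson process plus a drift. Let $\mathcal P$ and $\mathcal P'$ be Poisson processes of rate $1$, independent of each other and of $X$.

\medskip\noindent\textbf{Claim 2:} \emph{$2\cu\,\dr\in\mathcal R^-(Z)$.}
\medskip

Choose $\delta_n\to0$ with $f(\delta_n)/\delta_n\to\cu$, and set
\[Z_n(t)=X(t)+\delta_n\mathcal P(b^2t/\delta_n^2)-b^2t/\delta_n.\]
Then $Z_n\Rightarrow Z$, and $Z_n\in\mathcal S^-$ for $n$ large. By \eqref{e:loc},
\[\lambda(Z_n)-\lambda(Z)=b^2\,\frac{f(\delta_n)}{\delta_n}\,\frac{w_n(\delta_n)}{\delta_n}+o(1).\]
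By \eqref{e:sub}, $\liminf w_n(\delta_n)/\delta_n\ge v:=\sup_{x>0}V(x)/x$. Now
\[\frac1{\hk(0,\beta)}=\beta\int_0^\infty e^{-\beta x}V(x)\,\dd x\le\frac v\beta,\]
and letting $\beta\to\infty$ gives $v\ge1/\hat\dr=2\dr/b^2$. So $\liminf(\lambda(Z_n)-\lambda(Z))\ge2\cu\,\dr$. Lemma \ref{l:bounds} gives the matching upper bound.

\medskip\noindent\textbf{Claim 3:} \emph{$\cl\,\dr\in\mathcal R^-(Z)$.}
\medskip

We first produce the Gaussian part by negative jumps. Set
\[Z_j(t)=X(t)-j^{-1}\mathcal P(b^2j^2t)+b^2jt.\]
Then $Z_j\Rightarrow Z$. No positive jumps have been added, so $\dr_j\to\dr$ and $\lambda(Z_j)\to\lambda(Z)$ by \eqref{e:drift} and \eqref{e:loc}. By \eqref{e:diag}, it is enough to show that $\cl\,\dr_j\in\mathcal R^-(Z_j)$ for $j$ large.

For such $j$, $Z_j$ is a compound Poisson process plus a drift $\gamma_j>0$. The continuous part of $\bar Z_j(s)$ equals both $\dr_jL_j(s)$ and $\gamma_j\int_0^s\mathbf 1_{R_j(r)=0}\,\dd r$. Integrating $e^{-s}$ against it and taking expectations gives $\dr_j/\kappa_j(1,0)=\gamma_j\P(R_j(\ee_1)=0)$. By \eqref{e:Vq}, and by \eqref{e:key} with $u\to0$,
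\[\dr_j=\gamma_jV_j^1(\{0\})=\gamma_jV_j(\{0\}).\]
Now choose $\delta_n\to0$ with $f(\delta_n)/\delta_n\to\cl$. Let $Z_{j,n}$ be obtained from $Z_j$ by replacing $\gamma_jt$ with $\delta_n\mathcal P'(\gamma_jt/\delta_n)-\delta_nt$. Then $Z_{j,n}\in\mathcal S^-$, and $Z_{j,n}\Rightarrow Z_j$ as $n\to\infty$. By \eqref{e:loc} and the vague convergence of $V_{j,n}$ to $V_j$,
\[\limsup_{n\to\infty}\big(\lambda(Z_{j,n})-\lambda(Z_j)\big)\le\limsup_{n\to\infty}\gamma_j\frac{f(\delta_n)}{\delta_n}V_{j,n}(\delta_n)\le\cl\,\gamma_jV_j(\{0\})=\cl\,\dr_j.\]
Lemma \ref{l:bounds} gives the matching lower bound. This proves the claim, and (i).

\medskip
(ii) Choose $\delta_n\to0$ with $c_n:=f(\delta_n)/\delta_n\to\infty$, and put $r_n=\delta_n^{-2}c_n^{-1/2}$. For $s\in[0,1]$, let $Z_{n,s}$ be $Z$ plus independent jumps $+\delta_n$ and $-\delta_n$, each occurring at rate $sr_n$. Since $r_n\delta_n^2\to0$, we have $Z_{n,s_n}\Rightarrow Z$ for every sequence $(s_n)$. By \eqref{e:sub} with $x=1$,
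\[\lambda(Z_{n,1})\ge r_nf(\delta_n)\,w_{n,1}(\delta_n)\ge C^{-1}c_n^{1/2}\to\infty.\]

Fix $n$. The variables $Z_{n,s}(t)$ and $Z(t)$ differ with probability at most $2r_nt$. So by \eqref{e:fristedt}, replacing $Z$ with $Z_{n,s}$ changes $\log(\hk(1,\beta)/\hk(1,0))$ by at most $2r_n$, for all $\beta$. Together with \eqref{e:Vk} and Proposition \ref{p:A}(iii), this shows that $V_{n,s}/V$ is bounded on $(0,1]$, uniformly along any convergent sequence of values of $s$. Since $\int fV\,\dd\Lambda<\infty$, \eqref{e:loc} shows that $s\mapsto\lambda(Z_{n,s})$ is finite and continuous.

As $Z_{n,0}=Z$, for each $\rho\ge0$ and $n$ large there is $s_n$ with $\lambda(Z_{n,s_n})=\lambda(Z)+\rho$. So $\rho$ is attained. For the sequence $(Z_{n,1})$, the marked ladder height processes are not tight.

\medskip
The last assertion of the theorem follows from (i) and (ii). Indeed, if $\cu<\infty$ and $\cu\,\dr=0$, every subsequential limit has $\rho=0$. Otherwise two different rates are attained, and interlacing the corresponding sequences gives a sequence which satisfies A and B and does not converge.
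\end{proof}

\end{document}
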